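\documentclass[a4paper]{amsart}
\usepackage{a4wide,microtype,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\va{\mathbf a}
\def\ve{\mathbf e}
\def\vg{\mathbf g}
\def\vp{\mathbf p}
\def\vr{\mathbf r}
\def\vs{\mathbf s}
\def\vv{\mathbf v}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\DeclareMathOperator{\sph}{sph}

\begin{document}

\title{The Dot Product Dimension of Cube Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dot product representation of a graph assigns vectors to the vertices so that two vertices are adjacent exactly when their inner product is at least $1$. We prove that the largest cube graph with such a representation in $\RR^n$ has dimension $\frac12 n\log n+\frac12 n\log\log n+O(n)$. The same formula holds for tangency graphs of ball packings, with equal or with arbitrary radii, and it extends to all Cartesian products of connected graphs of bounded size.
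\end{abstract}

\maketitle

The \emph{dot product dimension} $\rho(H)$ of a finite graph $H$ is the least $n$ for which there are vectors $\vv_u\in\RR^n$, one for each vertex, such that for $u\ne w$
\[
\langle \vv_u,\vv_w\rangle\ge 1 \iff uw\in E(H).
\]
It has three close relatives. The \emph{sphericity} $\sph(H)$ is the least dimension in which the vertices can be placed so that the edges are exactly the pairs at distance at most $1$. We write $\beta(H)$ for the least dimension of a ball packing with tangency graph $H$, and $\beta_1(H)$ if the balls have to be congruent. See \cite{FSTZ,KLMS} for the first parameter and \cite{Mae84,Mae85} for $\sph$ and $\beta_1$.

The basic open case has been the $m$-cube $Q_m$. Li and Chang \cite{LC} conjectured that $\rho(Q_m)\ge m$, and Chen found a counterexample; see \cite{BC}. This question led Blokhuis and Chen \cite{BC} to selectively balancing vectors. They showed that the largest number of unit vectors in $\RR^n$ whose subset sums are pairwise at distance at least $1$ is asymptotically $\frac12 n\log n$. They also announced that a variant of their construction represents a $(cn\log n)$-cube in $\RR^n$, for some $c>0$ and infinitely many $n$, but left out the proof that there are no unwanted tangencies.

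Their upper bound is about subset sums. An arbitrary representation need not be linear, and its vectors may have very different lengths. For congruent balls, a comparison of volumes still shows that the dimension is at least of order $m/\log m$. For dot product representations we know of no earlier bound of this order.

We determine all four parameters, together with the second order term, for cubes and for more general products.

\begin{theorem}
Fix $q\ge2$. Let $H=G_1\square\cdots\square G_m$ be a Cartesian product of connected graphs, each with at least $2$ and at most $q$ vertices, and let $N$ be the number of vertices of $H$. As $m\to\infty$, each of $\rho(H)$, $\sph(H)$, $\beta(H)$ and $\beta_1(H)$ equals
\[
\frac{2\log N}{\log m+O(1)},
\]
where the implied constant depends only on $q$. In particular, the largest $m$ for which $Q_m$ can be represented in $\RR^n$, in any of the four senses, is
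\[
\tfrac12 n\log n+\tfrac12 n\log\log n+O(n).
\]
\end{theorem}

\begin{remark}
Thus no representation of the cube beats subset sums in the leading term. To reach the second term we give up linearity, and use the numbering of a cube by levels that goes back to Harper \cite{Har}. Crowded points are then pulled apart by random maps into few extra dimensions; for the use of random maps at different scales, compare Krauthgamer and Lee \cite{KL}. The lower bound on the dimension follows the method of Spielman and Teng \cite{ST}, who bounded the spectral gap of systems of balls with small overlap. The passage from dot products to spherical caps is as in \cite{KLMS}.
\end{remark}

Logarithms are binary, and $\|\cdot\|$ is the Euclidean norm. We have
\begin{equation}\label{eq:compare}
\beta(H)\le\beta_1(H),\qquad \sph(H)\le\beta_1(H),\qquad \rho(H)\le\sph(H)+1.
\end{equation}
Only the last inequality needs an argument. Take points $\vp_u$ realizing the sphericity, and a number $\tau>1$ below the length of every non-edge. Lift each point to $(\vp_u,\sqrt{M^2-\|\vp_u\|^2})$. For large $M$, the edges are still exactly the pairs at distance at most $\tau$, which are now the pairs with inner product at least $M^2-\tau^2/2$. It remains to rescale.

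Two propositions give the two sides of the theorem. The first applies to every graph. Let $\lambda(H)$ be the second smallest eigenvalue of the Laplacian of $H$.

\begin{proposition}\label{prop:lower}
Let $H$ have $N\ge2$ vertices and maximum degree $\Delta$, and let $n\ge2$. If $\rho(H)\le n+1$ or $\beta(H)\le n$, then
\[
\lambda(H)\le 2^{16}\,\Delta\left(\frac{(n+1)(\Delta+1)}{N}\right)^{2/n}.
\]
\end{proposition}

\begin{proof}
Put $K=(n+1)(\Delta+1)$. We first find a set $X$ of at most $K$ vertices, and closed balls $B_u\subset\RR^n$ of radii $r_u\ge0$ for $u\notin X$, such that
\begin{itemize}
\item the balls of adjacent vertices intersect;
\item no point is interior to more than $K$ balls;
\item the balls of radius $0$ are distinct points.
\end{itemize}
For a ball packing this is immediate, with $X=\emptyset$.

Suppose that we are given a dot product representation in $\RR^{n+1}$. Multiplying all vectors by a number slightly above $1$ makes all the defining inequalities strict. After a perturbation we may therefore assume that no vector has norm $0$ or $1$, and that no two are parallel. Define subsets of the unit sphere $\mathbb S^n$ by
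\[
C_u=\{\vx\in\mathbb S^n:\langle\vx,\vv_u\rangle\ge1\}\ \text{ if }\|\vv_u\|>1,
\qquad
C_u=\{\vv_u/\|\vv_u\|\}\ \text{ if }\|\vv_u\|<1.
\]
Let $uw$ be an edge with $\|\vv_u\|\le\|\vv_w\|$, so that $\|\vv_w\|>1$. If $\|\vv_u\|<1$, then $C_u\subset C_w$. Otherwise the two caps have angular radii $\alpha,\alpha'<\pi/2$, and the angle $\theta$ between their centers satisfies
\[
\cos\theta\ge\cos\alpha\cos\alpha'\ge\cos(\alpha+\alpha').
\]
In both cases $C_u$ meets $C_w$.

Now consider the caps of positive radius that contain a given point $\vx$. If two of them belong to non-adjacent vertices, then the projections of their vectors to $\vx^\perp$ have inner product
\[
\langle\vv_u,\vv_w\rangle-\langle\vx,\vv_u\rangle\langle\vx,\vv_w\rangle<0.
\]
At most $n+1$ vectors in $\RR^n$ can have pairwise negative inner products. Any $t$ vertices of $H$ include $t/(\Delta+1)$ independent ones, so at most $K$ caps contain $\vx$. Choose a pole different from all the one-point sets $C_u$, and let $X$ consist of the vertices whose caps contain it. Stereographic projection turns the other sets $C_u$ into the required balls.

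Pick distinct points $\vp_u\in\RR^n$ for all the vertices, with $\vp_u\in B_u$ when $u\notin X$. Among the closed balls that contain more than $N/2$ of these points, take a smallest one. After a similarity, it is the unit ball about the origin. By minimality, every open ball of radius $1$ contains at most $N/2$ of the points.

Let $\psi(t)$ equal $1$ for $t\le2$, $3-t$ for $2\le t\le3$, and $0$ for $t\ge3$. The map
\[
f(\vx)=\bigl(\psi(\|\vx\|)\,\vx,\ \min(\|\vx\|,3)\bigr)\in\RR^{n+1}
\]
is $4$-Lipschitz, is constant for $\|\vx\|\ge3$, and has an image of diameter at most $5$. If $\|\vx\|\le1$ and $\|\vx-\vy\|\ge1$, then $\|f(\vx)-f(\vy)\|\ge1$. Indeed, this is witnessed by the first component if $\|\vy\|\le2$, and by the second if $\|\vy\|>2$.

Write $f_u=f(\vp_u)$. More than $N/2$ vertices $u$ have $\|\vp_u\|\le1$, and for each of them at least $N/2$ vertices $w$ have $\|\vp_u-\vp_w\|\ge1$. The variational description of $\lambda(H)$ gives
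\begin{equation}\label{eq:poincare}
\sum_{uw\in E(H)}\|f_u-f_w\|^2
\ \ge\ \frac{\lambda(H)}{N}\sum_{\{u,w\}}\|f_u-f_w\|^2
\ \ge\ \frac{\lambda(H)N}{8}.
\end{equation}

To bound the left side from above, set $s_u=1$ for $u\in X$. For $u\notin X$, set $s_u=\min(r_u,1)$ if $B_u$ meets $\{\|\vx\|\le3\}$, and $s_u=0$ otherwise. Then $f(B_u)$ has diameter at most $8s_u$. Hence $\|f_u-f_w\|\le8(s_u+s_w)$ for every edge, including the edges that meet $X$. The left side of \eqref{eq:poincare} is thus at most $128\Delta\sum_u s_u^2$.

If $u\notin X$ and $s_u>0$, then $B_u$ contains a ball of radius $s_u$ lying in $\{\|\vx\|\le5\}$. Comparing volumes, we get $\sum_u s_u^n\le K5^n+K\le2K5^n$. By the power mean inequality,
\[
\frac1N\sum_u s_u^2\le 25\,(2K/N)^{2/n}\le50\,(K/N)^{2/n}.
\]
The proposition follows, since $8\cdot128\cdot50<2^{16}$.
\end{proof}

For the product in the theorem, $\Delta\le qm$, while $\lambda(H)=\min_j\lambda(G_j)$ is bounded below by a positive number depending only on $q$. Let $n=\max(2,\min(\rho(H)-1,\beta(H)))$. If $n\le m$, then Proposition~\ref{prop:lower} yields
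\[
\frac2n\bigl(\log N-O(\log m)\bigr)\le\log m+O(1).
\]
As $m\le\log N\le m\log q$, we conclude for large $m$ that $n\ge2\log N/(\log m+O(1))$; this is also true when $n>m$. Together with \eqref{eq:compare}, this bounds all four parameters from below.

The following example shows where the second order term comes from.

\begin{example}
Numbering the vertices of $Q_k$ by their binary expansions produces edges of length $2^{k-1}$. We can do better. Let $L=\binom{k}{\lfloor k/2\rfloor}$, and give the vertices of Hamming weight $h$ distinct numbers in $[hL,(h+1)L)$. Now every edge has length less than $2L=O(2^k/\sqrt k)$.

Using this numbering in each of $n$ coordinates maps $Q_m$, where $m=nk$, injectively into $n^{-1/2}\ZZ^n$. The edges are short as soon as $2^k$ is a small multiple of $\sqrt{nk}$, that is, for
\[
m=\tfrac12n\log m-O(n).
\]
This is the value we are aiming at. The image is not a packing, since a point may have many others within distance $1$. However, these conflicts involve only $2^{O(n)}$ difference vectors. An extra dimension can carry about $\log n$ bits, so we may hope to remove all the conflicts with $O(n/\log n)$ further dimensions.
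\end{example}

We will carry out this plan, and then make all edges exactly equal in length. Two elementary facts are needed.

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] Let $2\le q_1,\dots,q_k\le q$. The number of points of $\prod_j\{0,\dots,q_j-1\}$ with a given coordinate sum is at most $\sqrt{q/k}\,\prod_jq_j$.
\item[(b)] Suppose that a number $\ell_{uw}$ with $|\ell_{uw}-1|\le1/(2q)$ is given for each pair in a set of at most $q$ elements. Then there are points in $\RR^q$ with these squared distances.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\theta|\le1/2$,
\[
\Bigl|\frac1{q_j}\sum_{t=0}^{q_j-1}e^{2\pi it\theta}\Bigr|
\le1-\frac2q(1-\cos\pi\theta)\le e^{-8\theta^2/q}.
\]
By Fourier inversion, the proportion of points with a given sum is at most $\int_\RR e^{-8k\theta^2/q}\,d\theta\le\sqrt{q/k}$.

(b) The symmetric matrix with diagonal entries $1/2$ and other entries $(1-\ell_{uw})/2$ is diagonally dominant. It is therefore a Gram matrix, and the corresponding vectors have the required distances.
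\end{proof}

We also use the Johnson--Lindenstrauss lemma \cite{JL}: given $M\ge2$ vectors and $0<\varepsilon<1$, there is a linear map into a space of dimension $O(\varepsilon^{-2}\log M)$ that multiplies each of their squared norms by a factor between $1-\varepsilon$ and $1+\varepsilon$.

\begin{construction}
Let $H$ be as in the theorem, with $m$ large in terms of $q$. Label the vertices of $G_j$ by $0,\dots,q_j-1$, so that a vertex of $H$ is a tuple $x=(x_1,\dots,x_m)$. Put
\[
\eta=\frac1{4q},\qquad \varepsilon=\frac1{20q^2},\qquad \delta=\frac{\varepsilon}{2q}.
\]
We define a map $F=(F_1,\dots,F_7)$ from the vertices of $H$ to a Euclidean space. The first three components make every non-edge longer than $1$. The last four make every edge of length exactly $1$.

\smallskip\noindent\emph{The main coordinates.}
Cut $1,\dots,m$ into consecutive blocks $I_1,\dots,I_n$, each as long as possible subject to
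\[
P_i:=\prod_{j\in I_i}q_j\le\delta\sqrt m.
\]
Every block has at most $\frac12\log m$ elements, and every block but the last has $P_i>\delta\sqrt m/q$. Hence
\begin{equation}\label{eq:blocks}
\frac{2m}{\log m}\le n\le1+\frac{\log N}{\log(\delta\sqrt m/q)}.
\end{equation}
Let $L=\lfloor\varepsilon\sqrt n\rfloor$ and $h_i(x)=\sum_{j\in I_i}x_j$. We claim that at most $L$ tuples on $I_i$ share a value of $h_i$. If $|I_i|<\log m/(3\log q)$, there are at most $m^{1/3}\le L$ tuples altogether. Otherwise part (a) of the Lemma and \eqref{eq:blocks} bound their number by
\[
\delta\sqrt{\frac{3mq\log q}{\log m}}\le\delta q\sqrt n\le L.
\]
We can thus choose $t_i(x)\in\{0,\dots,L-1\}$, depending only on the restriction of $x$ to $I_i$, so that the integer
\[
a_i(x)=Lh_i(x)+t_i(x)
\]
determines this restriction. With $\va=(a_1,\dots,a_n)$, define
\[
F_1(x)=\va(x)/\sqrt n\in\RR^n.
\]

\smallskip\noindent\emph{Pairs that differ in few places.}
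By part (b) of the Lemma, there are maps $g_j\colon V(G_j)\to\RR^q$ under which edges have squared length $1-\eta$ and non-edges have squared length $1+\eta$. Let $\vg(x)=(g_1(x_1),\dots,g_m(x_m))$.

Call two distinct vertices $x,y$ \emph{near} if they differ in at most $m^{0.9}$ places. Near pairs give at most $(mq^2+1)^{m^{0.9}}$ different vectors $\vg(x)-\vg(y)$. Let $A$ be a Johnson--Lindenstrauss map for these vectors, with error $\varepsilon$, and define
\[
F_2(x)=A\vg(x)\in\RR^{n_2},\qquad n_2=O(m^{0.9}\log m).
\]
If $x,y$ are near and not adjacent, then $\|\vg(x)-\vg(y)\|^2\ge\min(1+\eta,\,2-2\eta)=1+\eta$. Therefore
\[
\|F_2(x)-F_2(y)\|^2\ge(1+\eta)(1-\varepsilon)>1.
\]

\smallskip\noindent\emph{The remaining pairs.}
Call a pair of distinct vertices $x,y$ \emph{crowded} if it is not near and $\|\va(x)-\va(y)\|^2\le n$. A non-edge that is neither near nor crowded is already longer than $1$ under $F_1$.

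Let $p=\lceil m^{0.1}\rceil$, let $r_i(x)\in\{0,\dots,p-1\}$ be the residue of $a_i(x)$ modulo $p$, and let $\vr=(r_1,\dots,r_n)$. Denote by $W$ the set of vectors $\vr(x)-\vr(y)$ arising from crowded pairs. We claim that
\begin{equation}\label{eq:W}
|W|\le10^n,\qquad\text{and}\qquad \|\vv\|\ge m^{0.4}\ \text{ for all }\vv\in W.
\end{equation}
The number of vectors in $\ZZ^n$ of squared norm at most $n$ is at most $e^n\bigl(\sum_{b\in\ZZ}e^{-b^2}\bigr)^n\le5^n$. Given $a_i(x)-a_i(y)$, there are at most two possibilities for $r_i(x)-r_i(y)$. This proves the first assertion.

For the second, note that a crowded pair differs in at least $m^{0.9}/\log m$ blocks, so $\va(x)-\va(y)$ has at least that many nonzero entries. At most $n/p^2\le m^{0.8}$ of them are multiples of $p$. Thus $\vr(x)-\vr(y)$ is an integer vector with at least $m^{0.8}$ nonzero entries, and \eqref{eq:W} follows.

Let $n_3=\lceil20n/\log m\rceil$, and let $B$ be an $n_3\times n$ matrix of independent centered Gaussians of variance $1/n_3$. For a fixed $\vv\ne0$, the variable $n_3\|B\vv\|^2/\|\vv\|^2$ is $\chi^2$-distributed with $n_3$ degrees of freedom. The Chernoff bounds give
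\[
\Pr(\|B\vv\|\le t\|\vv\|)\le(2t)^{n_3}\quad(0<t<1),
\qquad
\Pr(\|B\vv\|\ge2\|\vv\|)\le2^{-n_3}.
\]
Take $t=p/(\varepsilon m^{0.4})$. For large $m$ we have $2t\le m^{-1/4}$, so the first probability is at most $2^{-5n}$. Since $10^n2^{-5n}+n2^{-n_3}<1$, we can fix $B$ so that all its columns $B_i$ have norm at most $2$, and $\|B\vv\|>p/\varepsilon$ for all $\vv\in W$. Define
\[
F_3(x)=\frac\varepsilon p\,B\vr(x)\in\RR^{n_3}.
\]
Every crowded pair is at distance more than $1$ under $F_3$. All non-edges have now been dealt with, and further coordinates cannot shorten them.

\smallskip\noindent\emph{Equalizing the edges.}
Set $\kappa=L/\sqrt n\le\varepsilon$ and
\[
\theta_i(x)=\frac{t_i(x)}{\sqrt n},\qquad
\phi_i(x)=\frac{\varepsilon\|B_i\|\,r_i(x)}{p},\qquad
\vz_i(x)=\bigl(\sqrt2\,\theta_i(x),\,\phi_i(x)\bigr)\in\RR^2.
\]
Then $\|\vz_i(x)\|^2\le6\varepsilon^2$. Let $c_i(x)$ be the residue of $h_i(x)$ modulo $q$. Let $\ve_0,\dots,\ve_{q-1}$ be the standard basis of $\RR^q$, and let $\vs_c=\sqrt q\,\bigl(\ve_c-\frac1q\sum_b\ve_b\bigr)$. These vectors have squared norm $q-1$ and pairwise inner products $-1$. Define
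\begin{align*}
F_4(x)&=\sum_{i=1}^n\bigl(\kappa h_i(x)-\theta_i(x)\bigr)\in\RR,\\
F_5(x)&=\sum_{i=1}^n\vs_{c_i(x)}\otimes\vz_i(x)\in\RR^{2q},\\
F_6(x)&=\sum_{i=1}^n\sqrt{q\bigl(6\varepsilon^2-\|\vz_i(x)\|^2\bigr)}\;\ve_{c_i(x)}\in\RR^q.
\end{align*}

Consider an edge $xy$, on which a coordinate $j\in I_i$ changes from $u$ to $w$. Only the $i$-th term of each sum changes, and $c_i(x)\ne c_i(y)$ because $0<|u-w|<q$. Write $\vz=\vz_i(x)$ and $\vz'=\vz_i(y)$. The $i$-th coordinate of $F_1$ is $\kappa h_i+\theta_i$, so the mixed terms from $F_1$ and $F_4$ cancel. The contributions to the squared length of the edge are
\begin{align*}
F_1,F_3,F_4&:\quad 2\kappa^2(u-w)^2+\|\vz-\vz'\|^2,\\
F_5&:\quad (q-1)\bigl(\|\vz\|^2+\|\vz'\|^2\bigr)+2\langle\vz,\vz'\rangle,\\
F_6&:\quad 12q\varepsilon^2-q\bigl(\|\vz\|^2+\|\vz'\|^2\bigr).
\end{align*}
They add up to $2\kappa^2(u-w)^2+12q\varepsilon^2$. The contribution of $F_2$ depends only on $j$ and $\{u,w\}$, and is within $\varepsilon$ of $1-\eta$.

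So under $(F_1,\dots,F_6)$ the edge has a squared length $\ell_j(u,w)$ that depends only on $j$ and $\{u,w\}$, and
\[
\bigl|\,(1-\ell_j(u,w))-\eta\,\bigr|\le\varepsilon+(2q^2+12q)\varepsilon^2\le\frac1{8q^2}=\frac\eta{2q}.
\]
Part (b) of the Lemma, after scaling, gives maps $g'_j\colon V(G_j)\to\RR^q$ under which each edge $uw$ of $G_j$ has squared length $1-\ell_j(u,w)$. (For the non-edges of $G_j$, prescribe $\eta$.) Finally, define
\[
F_7(x)=\sum_{j=1}^m g'_j(x_j)\in\RR^q.
\]
Under $F$, every edge of $H$ has length exactly $1$, and every non-edge has length greater than $1$.
\end{construction}

It only remains to count the coordinates.

\begin{proposition}\label{prop:upper}
For $H$ as in the theorem and $m$ sufficiently large,
\[
\beta_1(H)\le\frac{2\log N}{\log m-C},
\]
where $C$ depends only on $q$.
\end{proposition}

\begin{proof}
The balls of diameter $1$ centered at the points $F(x)$ form a packing whose tangency graph is $H$. Its dimension is $n+n_2+n_3+4q+1$. By \eqref{eq:blocks},
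\[
n\le\frac{2\log N}{\log m}+O\Bigl(\frac m{\log^2m}\Bigr),
\]
and $n_2+n_3+4q+1=O(m/\log^2m)$. Since $\log N\ge m$, this is the stated bound.
\end{proof}

By \eqref{eq:compare}, Proposition~\ref{prop:upper} bounds all four parameters from above, which proves the first formula of the theorem. For the cube, $\log N=m$, so the threshold in $\RR^n$ satisfies $m=\frac12n(\log m+O(1))$. This implies $\log m=\log n+\log\log n+O(1)$, and the second formula follows.

\begin{remark}
Proposition~\ref{prop:lower} is not restricted to products. For instance, it shows that expanders of bounded degree on $N$ vertices have dot product dimension $\Omega(\log N)$.
\end{remark}

\begin{remark}
We have not shown that the second order term can be attained by subset sums, that is, in the selective balancing problem itself. A linear substitute for the numbering in the Example would be a set of $k$ positive integers of size $O(2^k/\sqrt k)$ with distinct subset sums. This would match the Erd\H{o}s--Moser lower bound, whose connection with Harper's theorem is explained in \cite{DFX}. Erd\H{o}s's conjecture that such sets need integers of order $2^k$ was recently disproved \cite{AB}, but the best saving that we know of is a cube root \cite{Ale}.
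\end{remark}

\end{document}
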